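\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newenvironment{proof}
{\par\smallskip\noindent{\bf Proof.}\quad}{\hfill\rule{2mm}{3mm}\par\medskip}

\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the Holt-Klee property for oriented matroid programs of rank 4 and 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morris proved that the digraph of an oriented matroid program of rank $d+1$ has $d$ independent monotone paths from source to sink if $d\le 4$. His proof uses adjoints, single element extensions and subdivisions of oriented matroids. We give a short elementary proof. The constraints are represented by points on a line or in a plane, and we follow the edges whose points surround the origin.
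\end{abstract}

\section{Introduction}

Orient the edges of a $d$-dimensional polytope by a linear function that takes different values at adjacent vertices. The resulting digraph has one source and one sink. Directed paths in it are called {\it monotone}, and paths from the source to the sink are called {\it independent} if no two of them share any other vertex. Holt and Klee \cite{HK} proved the following.

\begin{theorem}\label{HKthm}
The digraph of a linear function on a $d$-polytope contains $d$ independent monotone paths from the source to the sink.
\end{theorem}

An oriented matroid program $\M$ of rank $d+1$, with objective element $f$ and right hand side element $g$, also defines a digraph with one source and one sink. This digraph may have directed cycles. The program has the {\it Holt-Klee property} if its digraph satisfies the conclusion of Theorem \ref{HKthm}. Fukuda, Moriyama and Okamoto \cite{FMO} asked whether every program has this property, and verified it by computer for rank 4 and 8 elements. Morris \cite{Mor} proved it for all programs of rank 4 and 5. We give a simpler proof of his theorem.

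By Menger's theorem, the problem is to find a monotone path that avoids $d-1$ given vertices. Building on \cite{HK} and \cite{GMR}, Morris does this in three steps. He extends $\M/\{f,g\}$ by a suitable element $h$, using the existence of adjoints in rank 3 or a form of Levi's intersection property. He lifts $h$ to an extension of $\M/g$, using Las Vergnas' characterization of extensions. He then obtains a path from Santos' theory of subdivisions of oriented matroids \cite{S}.

Our proof has no element $h$ and needs none of these tools. We assign to each constraint a point of $\R^{d-2}$, so that the constraints of each of the first $d-2$ given vertices lie in an open half-space bounded by a hyperplane through the origin. For $d\le 4$ such points can be read off from a path in the tope graph. We call an edge a {\it door} if the points of its constraints surround the origin. In a simple program every vertex has no doors or two, and the doors form two independent monotone paths from the source to the sink. Both miss the first $d-2$ vertices, and one of them misses the last. Programs that are not simple are handled by the lexicographic rule and a sign attached to each door.

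Several ingredients are borrowed. The use of Menger's theorem and of the minor $\M/\{f,g\}$ follows \cite{Mor}, and Lemma \ref{acyclic} is essentially Lemma 5.3 of that paper, proved here by elimination. For polytopes our paths are shadow-vertex paths \cite{GS}, as are those of \cite{Mor}. Entering by one door and leaving by the other is the method of Lemke and Howson \cite{LH}, which Todd \cite{Todd} carried over to oriented matroids. The tope path in Lemma \ref{points} is half of a symmetric cycle (see \cite{Mat}), and such paths are familiar from proofs of Levi's enlargement lemma (see \cite{AMRS}). What we add is the observation that this path can be used directly as a planar point configuration, in which the pivoting takes place.

\section{Oriented Matroids}

Our terminology is that of \cite{OMbook}. Covectors are closed under negation and under the composition $X\circ Y$. If covectors $X,Y$ have opposite nonzero signs at $e$, then {\it eliminating} $e$ gives a covector that is zero at $e$ and agrees with $X\circ Y$ wherever $X$ and $Y$ are not opposite. The covectors of $\M/e$ are those of $\M$ that vanish at $e$. A vector $X$ and a covector $Y$ are {\it orthogonal}: the products $X_eY_e$ are all zero or include both signs.

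A {\it tope} is a covector of maximal support. We call a set of elements {\it acyclic} if some covector, and hence some tope, is positive on it. By orthogonality, a circuit contained in an acyclic set has entries of both signs. Parallel classes are understood to include antiparallel elements.

We use three textbook facts. The last two are needed only for programs that are not simple.

\begin{description}
\item[(F1)] Two topes are joined by a sequence of topes in which each step reverses the signs on one parallel class. The classes reversed are those on which the two topes differ, each exactly once. (\cite{OMbook}, Proposition 4.2.3.)
\item[(F2)] The chirotope $\chi$ is alternating, and is nonzero exactly on ordered bases. If $(p,C)$ and $(q,C)$ are ordered bases with $p\ne q$, and $X$ is a circuit in $C\cup\{p,q\}$, then $\chi(p,C)=-X_pX_q\,\chi(q,C)$. (\cite{OMbook}, Section 3.5.)
\item[(F3)] For elements $e_1,\ldots,e_m$ and signs $\alpha_1,\ldots,\alpha_m$ there is a {\it lexicographic extension}, of the same rank, by an element $[e_1^{\alpha_1},\ldots,e_m^{\alpha_m}]$. Each cocircuit $Y$ extends to a cocircuit whose new entry is the first nonzero $\alpha_iY_{e_i}$, or zero if there is none. (\cite{OMbook}, Proposition 7.2.4.)
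\end{description}

\section{Oriented matroid programming}

A {\it program} is an oriented matroid $\M$ on $[n]\cup\{f,g\}$, such that $\M$ and $\M\backslash f$ have rank $d+1$ and the following hold.

\begin{description}
\item[(A1)] No nonzero covector of $\M\backslash f/g$ is nonnegative.
\item[(A2)] Some covector of $\M$ is positive on $[n]\cup\{g\}$.
\item[(A3)] Every circuit of $\M/g$ that contains $f$ has $d+1$ elements.
\end{description}

These say that the feasible region is bounded and full-dimensional and that the objective is generic. They follow from the assumptions made in Section 3 of \cite{Mor}. Throughout we write
$$\N=\M/\{f,g\},\qquad k=d-2,$$
so that $\N$ has rank $k+1$.

\subsection{The digraph}

A {\it node} is the zero set $v\subseteq[n]$ of a nonnegative cocircuit of $\M\backslash f$. The corresponding cocircuit $Y^v$ of $\M$ has $Y^v_g=+$, and $v$ has rank $d$ in $\M/g$. Nodes $v$ and $w$ are adjacent if $v\cap w$ has rank $d-1$, and we identify the {\it edge} between them with the set $v\cap w$.

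Eliminating $g$ between $Y^{w}$ and $-Y^v$ gives a cocircuit $D$ of $\M/g$ that is zero on $v\cap w$, positive on $v\backslash w$ and negative on $w\backslash v$. We call it the {\it direction} from $v$ to $w$. By (A3), $D_f\neq0$. The edge is oriented from $v$ to $w$ if $D_f=+$, and this defines the digraph $K_f$. It has a unique source and a unique sink, by the duality theorem of oriented matroid programming (\cite{OMbook}, Theorem 10.1.13). The other nodes are called {\it internal}.

\subsection{Simple programs}

A program is {\it simple} if every node has exactly $d=k+2$ elements. A node $B$ of a simple program is a base of $\M/g$, and its edges are the $d$ sets $B\backslash e$. Let $X^B$ be the circuit of $\M/g$ in $B\cup\{f\}$ with $X^B_f=+$. By (A3) its support is all of $B\cup\{f\}$, so its restriction to $B$ is a circuit of $\N$ with support $B$. Orthogonality with the direction along $B\backslash e$ shows that
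\begin{equation}\label{leave}
\mbox{the edge } B\backslash e \mbox{ leaves } B \mbox{ if and only if } X^B_e=-.
\end{equation}
Thus $X^B$ is negative on $B$ at the source, is positive on $B$ at the sink, and takes both signs on $B$ at an internal node.

\section{Building Two Paths from Source to Sink}

We begin with the only step that depends on the rank.

\begin{lemma}\label{points}
Let $k\in\{1,2\}$ and let $T^1,\ldots,T^k$ be topes of $\N$. There are points $a_e\in\R^k$, $e\in[n]$, with the following properties.
\begin{enumerate}
\item[(a)] For each linear function $u$ on $\R^k$, the signs of the numbers $u(a_e)$ form a covector of $\N$.
\item[(b)] Each $T^i$ is one of these covectors.
\item[(c)] If $|\sigma|\le k$ and $0\in{\rm conv}\{a_e:e\in\sigma\}$, then $\sigma$ contains a positive circuit of $\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=1$ take $a_e=T^1_e\in\{1,-1,0\}$. For $k=2$, use (F1) to walk from $T^1$ to $T^2$ and then on to $-T^1$. Each parallel class is reversed exactly once. If $e$ is reversed at step $t_e$, put
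$$a_e=T^1_e\,(t_e,-1),$$
and put $a_e=0$ if $e$ is a loop.

The function $x+ty$ takes the value $T^1_e(t_e-t)$ at $a_e$. As $t$ increases, its sign vector runs through the topes of the walk. Between consecutive topes it is the covector obtained by eliminating an element on which they differ. The function $-y$ gives $T^1$, and every linear function is a multiple of one of these. This proves (a) and (b). Finally, $a_e=0$ only for loops, and nonzero points $a_e,a_{e'}$ lie on opposite rays only if $t_e=t_{e'}$ and $T^1_e=-T^1_{e'}$. In that case $\{e,e'\}$ is a positive circuit.
\end{proof}

For the rest of this section, fix points satisfying (a) and (c).

\begin{definition}
A {\rm door} is a set of $k+1$ elements of $[n]$ whose points are the vertices of a simplex with the origin in its interior.
\end{definition}

\begin{lemma}\label{doors}
Suppose that $\sigma\subseteq[n]$ contains no positive circuit of $\N$ with at most $k$ elements.
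\begin{enumerate}
\item[(i)] If $\sigma$ contains no door, then $\sigma$ is acyclic in $\N$.
\item[(ii)] If $|\sigma|=k+2$, then $\sigma$ contains no doors or exactly two.
\item[(iii)] Any two doors in $\sigma$ are joined by a sequence of doors in $\sigma$, each obtained from the one before by exchanging one element.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the ordinary polytope
$$\Pi=\Big\{\mu\in\R^\sigma:\ \mu\ge0,\ \sum\mu_e=1,\ \sum\mu_ea_e=0\Big\}.$$
If it is empty, then some linear function is positive on the points of $\sigma$, and $\sigma$ is acyclic by (a). Suppose it is not empty. By (c), each $\mu\in\Pi$ has at least $k+1$ positive entries, so this system of $k+1$ equations is nondegenerate. Hence $\Pi$ has dimension $|\sigma|-k-1$, its vertices correspond to the doors in $\sigma$, and its edges correspond to exchanges. A segment has two vertices, and the graph of a polytope is connected.
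\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (-1.8,1.2)--(1.8,1.2)--(-0.7,-1.5)--cycle;
\draw[dashed] (-1.8,1.2)--(1.0,-1.3)--(1.8,1.2);
\draw[dotted,thick] (-2.4,-1.6)--(2.4,1.6);
\foreach \p in {(-1.8,1.2),(1.8,1.2),(-0.7,-1.5),(1.0,-1.3),(0,0)}
  \draw[fill] \p circle [radius=.05];
\node[above left] at (-1.8,1.2) {$a_c$};
\node[above] at (1.7,1.25) {$a_{c'}$};
\node[below] at (-0.7,-1.5) {$a_p$};
\node[below] at (1.0,-1.3) {$a_q$};
\node[above] at (0,0) {$0$};
\node[left] at (-2.4,-1.6) {$u=0$};
\end{tikzpicture}
\caption{The doors $\{c,c',p\}$ and $\{c,c',q\}$}
\label{fig:doors}
\end{figure}

\begin{lemma}\label{inout}
Let $C\cup\{p\}$ and $C\cup\{q\}$ be distinct doors. If $X$ is a circuit of $\N$ in $C\cup\{p,q\}$ that has entries of both signs, then $X_p=-X_q\ne0$.
\end{lemma}

\begin{proof}
Otherwise we may assume, negating $X$ if necessary, that $X_p,X_q\ge0$. Then $X_c=-$ for some $c\in C$. The points of $C$ form a basis of $\R^k$. Let $u$ be the linear function that is 1 at $a_c$ and 0 at the other points of $C$ (Figure \ref{fig:doors}). Both doors surround the origin, so $u(a_p)<0$ and $u(a_q)<0$. The covector given by $u$ is therefore not orthogonal to $X$.
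\end{proof}

\begin{proposition}\label{twopaths}
If $\M$ is simple, then $K_f$ has two independent monotone paths from the source to the sink, all of whose edges are doors.
\end{proposition}

\begin{proof}
Each node is the support of a circuit of $\N$ with $k+2$ elements, so Lemma \ref{doors} applies to it. By part (ii), the edges that are doors form disjoint cycles in the underlying graph. The source is a positive circuit of $\N$, so by part (i) it lies on one of these cycles. At each internal node of this cycle, one door enters and the other leaves, by Lemma \ref{inout} and (\ref{leave}). Going around the cycle from the source in either direction, we therefore follow arcs forward until we meet the sink. We must meet it, because no arc enters the source.
\end{proof}

\section{Avoiding a set of nodes}

We use Menger's theorem \cite{Menger} in the following form. It is the usual vertex version, applied after subdividing every arc. Allowing edges takes care of the case in which the source is adjacent to the sink.

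\begin{proposition}\label{menger}
Suppose that every collection of at most $d-1$ internal nodes and edges is avoided by some monotone path from the source to the sink. Then $K_f$ has $d$ independent monotone paths from the source to the sink.
\end{proposition}

\begin{lemma}\label{acyclic}
Every internal node and every edge of $K_f$ is acyclic in $\N$.
\end{lemma}

\begin{proof}
Let $A$ be the node or edge, and let $v$ be a node containing $A$. Eliminating $g$ between the covector of (A2) and $-Y^v$ gives a covector $W$ of $\M/g$ that is positive on $A$. There are covectors $D^+,D^-$ of $\M/g$ that are nonnegative on $A$ and have $D^\pm_f=\pm$. For a node, take the directions to an out-neighbor and to an in-neighbor. For an edge, take its two directions. Now eliminate $f$ between $D^+\circ W$ and $D^-\circ W$.
\end{proof}

For simple programs the proof is already complete. Given internal nodes or edges $A_1,\ldots,A_{k+1}$, apply Lemma \ref{points} to topes that are positive on $A_1,\ldots,A_k$. These $k$ sets contain no door, so both paths of Proposition \ref{twopaths} avoid them, and at most one of the paths uses $A_{k+1}$.

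\subsection{Programs that are not simple}

We pass to a simple program by the standard lexicographic rule (compare \cite{ToddLP}), for which we include a proof.

\begin{lemma}\label{lex}
There is a simple program $\M'$ with $\M'/g=\M/g$, each of whose nodes is contained in a node of $\M$.
\end{lemma}

\begin{proof}
Choose a base $B_0$ of $\M/g$ inside a node of $\M$, and number $[n]$ so that $B_0$ comes last. Extend $\M^*$ by $[g^+,1^-,\ldots,n^-]$, delete $g$, give its name to the new element, and dualize. The result $\M'$ has rank $d+1$ and $\M'/g=\M/g$, so it satisfies (A1) and (A3). By (F3), a circuit $X$ of $\M$ becomes a vector of $\M'$ when $X_g$ is replaced by the first nonzero term of $X_g,-X_1,\ldots,-X_n$.

Let $B\subseteq[n]$ be a base of $\M/g$. Let $Y$ and $Y'$ be the cocircuits of $\M$ and $\M'$ that vanish on $B$ and are positive at $g$. For $e\in[n]\backslash B$, let $X$ be the circuit of $\M$ in $B\cup\{e,g\}$ with $X_e=+$. By orthogonality, $Y_e=-X_g$, and $Y'_e$ is the first nonzero term of $-X_g,X_1,\ldots,X_n$. So $Y'_e$ is never zero, it equals $Y_e$ if $Y_e\ne0$, and it is $+$ if $B=B_0$.

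The first of these facts shows that $\M'$ is simple. The second shows that each of its nodes lies in a node of $\M$. By the third, composing $Y'$ for $B=B_0$ with a covector that is positive on $B_0$ gives (A2).
\end{proof}

The set $A_{k+1}$ may contain several nodes of $\M'$, so we need another reason why one of the two paths avoids it. Order a door so that its simplex in $\R^k$ is positively oriented, and define its {\it sign} to be the value of the chirotope $\chi$ of $\N$ on this ordered set.

\begin{lemma}\label{signs}
All doors in an acyclic set of $\N$ have the same sign. In Proposition \ref{twopaths}, the doors of one path have sign $+$ and those of the other have sign $-$.
\end{lemma}

\begin{proof}
Let $C\cup\{p\}$ and $C\cup\{q\}$ be distinct doors. The points $a_p$ and $a_q$ are on the same side of the affine hull of the points of $C$, namely the side of the origin. So the simplices $(p,C)$ and $(q,C)$ have the same orientation. By (F2), if both doors are bases of $\N$, then the product of their signs is $-X_pX_q$, where $X$ is a circuit in their union.

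Suppose the union is acyclic. By Lemma \ref{inout}, every circuit in it has $X_p=-X_q\neq0$. Hence both doors are bases, and their signs agree. Lemma \ref{doors}(iii) now gives the first claim. Since internal nodes are acyclic, the sign is constant along each of the two paths. The source is a positive circuit, so its two doors are bases with opposite signs.
\end{proof}

\begin{theorem}[Morris \cite{Mor}]\label{main}
Every oriented matroid program of rank $d+1\le5$ has $d$ independent monotone paths from the source to the sink.
\end{theorem}

\begin{proof}
For $d\le2$ the graph is an edge or a cycle, and it is enough that the source and sink are unique. Let $d\in\{3,4\}$. By Proposition \ref{menger}, we must avoid given internal nodes or edges $A_1,\ldots,A_{k+1}$. If fewer are given, we add empty sets to the list. All of these sets are acyclic in $\N$, by Lemma \ref{acyclic}. Apply Lemma \ref{points} to topes that are positive on $A_1,\ldots,A_k$. By (b), none of these $k$ sets contains a door.

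The simple program $\M'$ of Lemma \ref{lex} has the same minor $\N$. Proposition \ref{twopaths} gives two monotone paths of doors in its digraph. By Lemma \ref{signs}, one of them has no door contained in $A_{k+1}$, and thus no door contained in any $A_i$.

Replace each node $B$ of this path by the node $v(B)$ of $\M$ that contains it. For an arc from $B$ to $B'$, either $v(B)=v(B')$, or these nodes are joined by an edge containing the door $B\cap B'$. In the second case, the directions from $B$ to $B'$ and from $v(B)$ to $v(B')$ are the same cocircuit of $\M/g$, since both vanish on $B\cap B'$ and are positive on $B\backslash B'$. So we obtain a monotone walk in $K_f$.

If $B$ is the source of $\M'$, then $X^B$ is negative on $B$, and orthogonality forces $D_f=+$ for every direction $D$ from $v(B)$. Hence the walk starts at the source of $K_f$. In the same way it ends at the sink. No edge of the walk is contained in any $A_i$, so the walk avoids every $A_i$. It contains the required path.
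\end{proof}

\section{Programs of higher rank}

The bound on $d$ was used only in Lemma \ref{points}. That lemma holds for every $k$ if $\N$ is realized by vectors $b_e\in\R^{k+1}$. Choose generic linear functions $u_1,\ldots,u_k$ whose sign vectors are $T^1,\ldots,T^k$, and put $a_e=(u_1(b_e),\ldots,u_k(b_e))$. Properties (a) and (b) are clear. Property (c) holds because the common kernel of the $u_i$ is a line that lies in no hyperplane spanned by the $b_e$. So the same argument proves Theorem \ref{HKthm} in every dimension.

For a general program of rank 6 we would need points in $\R^3$ adapted to three given topes of a rank 4 oriented matroid, and a walk in the tope graph does not supply them. The closely related enlargement lemma of Levi is known to fail in rank 4 \cite{RG}. We do not know whether all programs of rank 6 have the Holt-Klee property.

\end{document}
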